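\documentclass[pra,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\hd}[1]{\vskip 2mm\noindent{\bf #1} --}

\begin{document}

\title{Von Neumann sectorisation of interacting quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Von Neumann's theory of infinite tensor products decides by one numerical series whether two product states belong to the same sector. We prove a criterion of this kind for entangled states. The reference state is any gapped ground state of a spin lattice, in any dimension, and the second state is any state with rapidly decaying correlations. They share a sector if and only if their infidelities on balls of polylogarithmic radius are summable, and they agree asymptotically on a sequence of large annuli. Otherwise they are disjoint. The second condition excludes topological charges, and it is automatic for finite-range chains and for invertible states. The radius of the balls is optimal up to a constant factor, in the class of interactions considered. In a finite system, a similar sum bounds the overlap from both sides.
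\end{abstract}

\maketitle

\section{Introduction}

A measurement ends when its result has been written in a large piece of matter, and from then on the alternative results no longer interfere. One way to express this mathematically, going back to Hepp \cite{Hepp}, is to place the alternatives in different sectors of an infinite system. Van Den Bossche and Grangier \cite{VG} have proposed to identify this sectorisation with the Heisenberg cut. Their argument rests on von Neumann's breakdown theorem \cite{vN}, and on two limit lemmata derived from it. Up to phases, the theorem says that two product states $\otimes_x\ket{\phi_x}$ and $\otimes_x\ket{\psi_x}$ share a sector exactly when
\begin{equation}
\sum_x\big(1-\vert\langle\phi_x\vert\psi_x\rangle\vert\big)<\infty .
\label{vN}
\end{equation}
This test is local, and it is both necessary and sufficient. Several difficulties appear when one tries to apply it to a detector:
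\begin{itemize}
\item The constituents of a detector interact, so that even its ground state is entangled.
\item Entangled states can agree on every single site and still lie in different sectors.
\item Some sectors, such as those of anyons, cannot be told apart in any small region far from the origin.
\item A detector is finite, so one needs estimates that hold before the limit is taken.
\end{itemize}

Our aim is to find what replaces Eq.~(\ref{vN}) for the ground states of interacting systems. The only dynamical assumptions are fast decay of the interactions and a spectral gap of the full Hamiltonian. Translation invariance, frustration-freeness and gaps in subregions are not needed.

Criteria like Eq.~(\ref{vN}) are known for product measures \cite{Kakutani}, mixed product states \cite{Bures} and free fermions \cite{PS}. Sectors have also been classified in solvable models with anyons \cite{Naaijkens,CNN}, and studied under the entanglement bootstrap axioms \cite{KO}. For general states there is an abstract criterion \cite{BR}, but it compares the two states on all observables outside a ball. Recent work in the line of \cite{VG} treats an avalanche model \cite{VG2}, irreversibility \cite{Svozil}, and a metric on von Neumann's sectors \cite{Lesniewski}. We know of no earlier necessary and sufficient test by local infidelities for general gapped states.

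Section \ref{sec:math} states the results, the main one being the gapped breakdown theorem. Section \ref{sec:large} applies them to large systems and measurements. The examples of Section \ref{sec:ex} show that the criterion is sharp, and Section \ref{sec:disc} discusses its scope. The proofs are collected in the Annex.

\section{Sectors of entangled states}
\label{sec:math}

\subsection{Spin lattices}

\noindent{\bf Observables} -- Each site of $\mathbb{Z}^D$ carries a Hilbert space of dimension at most $q$. Dimension one is allowed, so finite systems are included. We use the maximum norm $\vert x\vert$, and write $B_r(x)$ for the closed ball of radius $r$ around $x$, with $B_r=B_r(0)$. The norm closure of the operators acting on finitely many sites of $X$ is $\cA_X$, and $\cA=\cA_{\mathbb{Z}^D}$. The normalised partial trace over the complement of $X$ is a contraction $E_X:\cA\to\cA_X$.

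\hd{Admissible Hamiltonians} Fix $0<\beta<1$. A family of self-adjoint terms $h_x\in\cA$ is {\it admissible} if there are $J,a>0$ such that, for all $x$ and $r\ge0$,
\begin{equation}
\Vert h_x\Vert\le J,\qquad \Vert h_x-E_{B_r(x)}h_x\Vert\le Je^{-ar^\beta}.
\label{adm}
\end{equation}
Bounded interactions of finite range, or with exponential decay, are admissible for every $\beta$. The formal sum $\sum_xh_x$ generates a dynamics $\tau_t$ on $\cA$.

\hd{Gapped states} Let $\omega$ be a state invariant under such a dynamics. In its Gelfand--Naimark--Segal space $\cH_\omega$ it is given by a vector $\Omega$, and $\tau_t$ is generated by a Hamiltonian $H$ with $H\Omega=0$. We call $\omega$ {\it gapped} if, for some $\gamma>0$,
\begin{equation}
H\ge\gamma\,(1-\ket{\Omega}\bra{\Omega}).
\end{equation}
These are the locally unique gapped ground states of \cite{Tasaki}, and they are pure. Other ground states of the same Hamiltonian may exist in other sectors, as happens when a discrete symmetry is broken.

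\hd{Clustering states} A state $\nu$ is {\it clustering} if there are $C_1,c_1>0$ such that
\begin{equation}
\vert\nu(AA')-\nu(A)\nu(A')\vert\le C_1\vert X\vert\,\Vert A\Vert\Vert A'\Vert\,e^{-c_1r^\beta}
\label{clust}
\end{equation}
for $A\in\cA_X$, $A'\in\cA_Y$, with $X$ finite and at distance at least $r>0$ from $Y$. Gapped states are clustering (Annex A1), and so are all product states, pure or mixed.

\hd{Sectors} A state $\nu$ lies {\it in the sector of} $\omega$ if it is given by a density matrix on $\cH_\omega$. Two states are {\it disjoint} if their representations have no equivalent subrepresentations. No observable in $\cA$ can then reveal interference between them.

\vskip 2mm
Below, $C$ and $c$ are positive constants that may change from line to line. They depend only on $D,q,\beta,J,a,\gamma$, and on the constants in Eq.~(\ref{clust}) when clustering is assumed.

\subsection{Local infidelities}

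For finite $X$, the reduced density matrices of $\omega$ and $\nu$ have fidelity $F_X=\mathrm{Tr}\vert\sqrt{\omega_X}\sqrt{\nu_X}\vert$. For infinite $X$ we take the infimum over finite subsets. The {\it infidelity} $f_X=1-F_X$ increases with $X$. If $\Vert\omega-\nu\Vert_X$ is the norm of $\omega-\nu$ on $\cA_X$, then \cite{Watrous}
\begin{equation}
f_X\le\tfrac12\Vert\omega-\nu\Vert_X\le\sqrt{2f_X}.
\label{FvG}
\end{equation}
By Uhlmann's theorem, $\omega_X$ and $\nu_X$ have purifications at distance $\sqrt{2f_X}$. For $G\in\cA_X$ with $0\le G\le2$ this gives $\sqrt{\nu(G)}\le\sqrt{\omega(G)}+2\sqrt{f_X}$, and hence
\begin{equation}
\nu(G)\le2\,\omega(G)+8f_X .
\label{rare}
\end{equation}

\hd{Local series} Given a constant $L$, set
\begin{equation}
\ell(r)=L\,[\log(3+r)]^{1/\beta},\qquad\ell_x=\ell(\vert x\vert),
\end{equation}
and let $f_x$ be the infidelity on the ball $B_{\ell_x}(x)$. We define
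\begin{equation}
S(\omega,\nu)=\sum_{x\in\mathbb{Z}^D}\ell_x^{-D}f_x .
\end{equation}
The weight compensates for the overlap between neighbouring balls.

\hd{Distance at infinity} With $\kappa=2D/\beta$, we define
\begin{equation}
\Delta(\omega,\nu)=\liminf_{n\to\infty}\Vert\omega-\nu\Vert_{\{n\le\vert x\vert\le n^\kappa\}} .
\end{equation}

\subsection{Breakdown into sectors}

\noindent{\bf Gapped breakdown theorem} -- {\it Let $\omega$ be gapped, let $\nu$ be clustering, and let $L$ exceed a threshold that depends only on the constants listed above.

\noindent a) If $S<\infty$ and $\Delta=0$, then $\nu$ lies in the sector of $\omega$. This part holds for any state $\nu$, clustering or not.

\noindent b) If $S=\infty$ or $\Delta>0$, then $\nu$ and $\omega$ are disjoint.}
\vskip 2mm

In particular the theorem decides whether two gapped states, of the same or of different Hamiltonians, are unitarily equivalent.

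In two important cases the series is enough. Following \cite{KSY}, we call $\omega$ {\it invertible} if there is a state $\bar\omega$ of an auxiliary spin lattice such that $(\omega\otimes\bar\omega)\circ\alpha$ is a pure product state. Here $\alpha$ is a finite-time evolution whose time-dependent generator obeys Eq.~(\ref{adm}) uniformly in time.

\hd{Single series corollary} {\it Let $\omega$ be gapped and $\nu$ clustering. Assume either that

\noindent a) $D=1$ and the entropy of $\omega_{B_r}$ is bounded along a sequence $r\to\infty$, which is always true for finite-range interactions; or that

\noindent b) $\omega$ is invertible.

\noindent Then, for all large $L$, $\nu$ lies in the sector of $\omega$ if and only if $S<\infty$.}
\vskip 2mm

Consider now a finite set $\Lambda$ of $N$ sites, and an integer $\ell\ge1$. Cut the lattice into cubes $Q$ of side $\ell$, let $Q^+$ be the concentric cube of side $3\ell$, and put
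\begin{equation}
S_\Lambda=\sum_Qf_{Q^+\cap\Lambda}(\omega,\nu).
\end{equation}

\noindent{\bf Finite-size sectorisation theorem} --

\noindent{\it a) If $\omega$ is the gapped ground state $\Omega$ of an admissible Hamiltonian on $\Lambda$, then every density matrix $\nu$ obeys}
\begin{equation}
1-\bra{\Omega}\nu\ket{\Omega}\le C\big(S_\Lambda+Ne^{-c\ell^\beta}\big).
\label{finA}
\end{equation}
{\it b) If $\omega$ and $\nu$ are clustering, then}
\begin{equation}
F_\Lambda\le\exp(-4^{-D}S_\Lambda)+C\sqrt N\,e^{-c\ell^\beta}.
\label{finB}
\end{equation}

Take $\ell$ to be a large multiple of $(\log N)^{1/\beta}$. When both parts apply, $1-F_\Lambda$ equals $\min(1,S_\Lambda)$ up to constant factors and an additive error $O(1/N)$. The constants do not depend on $N$ or $\ell$.

Both theorems follow from two lemmata. The first one is the main new estimate.

\hd{Gap lemma} {\it Let $\omega$ be gapped. Give each site a radius $\rho_x\ge0$, split the lattice into cells $X_j$, finite or not, and set $\hat X_j=\bigcup_{x\in X_j}B_{\rho_x}(x)$. Suppose that the cells have $m$ colours, and that the $\hat X_j$ of each colour are disjoint. Then every density matrix $\sigma$ on $\cH_\omega$ obeys}
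\begin{equation}
1-\bra{\Omega}\sigma\ket{\Omega}\le Cm\Big[\sum_jf_{\hat X_j}(\omega,\sigma)+\!\!\sum_{x:\,h_x\ne0}\!\!e^{-c\rho_x^\beta}\Big].
\end{equation}

\noindent{\bf Overlap lemma} -- {\it Let $\omega,\nu$ be clustering. Let $Y_1,\dots,Y_n$ be finite sets with union $Y$, each $Y_j$ being at distance at least $\rho_j>0$ from the others. Then}
\begin{equation}
F_Y\le\exp\Big(-\sum_jf_{Y_j}\Big)+C\Big(\sum_j\vert Y_j\vert e^{-c\rho_j^\beta}\Big)^{1/2}.
\end{equation}

The usual way to certify a gapped state from its marginals is to bound the energy \cite{Cramer,Yu}. Estimated through the trace distance, each cube then contributes $\ell^D\sqrt f$. The Gap lemma reduces this to $f$. Removing both the square root and the volume is what makes the sufficient condition coincide with the necessary one.

\section{Macroscopic systems and measurements}
\label{sec:large}

\subsection{Two ways to change sector}

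Relative to a gapped state, a clustering state is in exactly one of three situations.
\begin{itemize}
\item $S=\infty$. The states are disjoint for a statistical reason. The proof of the Overlap lemma tells them apart by separate measurements on small balls, even when each ball alone gives almost no information.
\item $S<\infty$ and $\Delta>0$. The local differences are summable, but every large annulus distinguishes the states by a fixed amount. We call this a {\it charge at infinity}.
\item $S<\infty$ and $\Delta=0$. The states share a sector.
\end{itemize}
The content of the theorem is that there is no third way to leave the sector.

\subsection{Interference between outcomes}

Suppose that amplification has brought a system and a finite detector to the state $\sum_i\lambda_i\ket{i}\otimes\ket{\Omega_i}$, where the $\Omega_i$ are clustering. They may be, for instance, gapped ground states of a Hamiltonian that depends on $i$.

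Let $A$ be any operator that acts trivially on a region $Z$ of the detector. Uhlmann's theorem gives $\Vert\mathrm{Tr}_Z\ket{\Omega_j}\bra{\Omega_i}\Vert_1=F_Z(\Omega_i,\Omega_j)$. Applying Eq.~(\ref{finB}) to $Z$, we get
\begin{multline}
\vert\bra{i,\Omega_i}A\ket{j,\Omega_j}\vert\\
\le\Vert A\Vert\Big[e^{-4^{-D}S_Z}+C\sqrt{\vert Z\vert}\,e^{-c\ell^\beta}\Big],
\end{multline}
where $S_Z$ is computed for the pair $\Omega_i,\Omega_j$. When the brackets are small for all $i\ne j$, the superposition acts on such operators as the mixture with weights $\vert\lambda_i\vert^2$. This is a quantitative form of the ``von Neumann decoherence'' of \cite{VG}, valid for entangled detector states.

\subsection{What remains coherent}

The converse direction says where quantum behaviour survives. Two gapped states with $S<\infty$ and $\Delta=0$ are vectors in one irreducible representation. Their relative phase in a superposition is therefore observable, even if they differ at every site. In a finite system, Eq.~(\ref{finA}) shows that a small value of $S_\Lambda$ leaves no hidden record of the outcome, however nonlocal the observable used to look for it.

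\section{Examples with qubits}
\label{sec:ex}

\subsection{Product states}

A pure product state is gapped, with $h_x=1-\ket{\phi_x}\bra{\phi_x}$, and invertible. For two such states put $t_x=1-\vert\langle\phi_x\vert\psi_x\rangle\vert$. Then $f_X=1-\prod_{x\in X}(1-t_x)$, which is comparable to $\min(1,\sum_{x\in X}t_x)$. So $S<\infty$ is equivalent to $\sum_xt_x<\infty$, and the corollary gives back Eq.~(\ref{vN}).

\subsection{The balls cannot be smaller}

For each large integer $k$, take a segment of $n_k=\lceil(\log k)^{1/\beta}\rceil$ sites on the first axis, starting at position $k^2$. Let $\theta_k=(k\log k\,\log\log k)^{-1/2}$. In the states $\omega_\pm$, segment $k$ is in
\begin{equation}
\cos\theta_k\ket{0\cdots0}\pm\sin\theta_k\ket{1\cdots1},
\end{equation}
and all other sites are in $\ket0$.

{\it Both states are gapped.} Let $U_k$ be the rotation by $\pm\theta_k$ in the plane of $\ket{0\cdots0}$ and $\ket{1\cdots1}$. Set $h_x=U_k\ket1\bra1_xU_k^\dagger$ on segment $k$, and $h_x=\ket1\bra1_x$ elsewhere. The gap is 1. The truncation error in Eq.~(\ref{adm}) vanishes for $r\ge n_k-1$. For smaller $r$ we have $r^\beta\le\log k$, and the error is at most $4\theta_k\le4e^{-r^\beta/2}$.

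{\it They are disjoint.} Apply Eq.~(\ref{vN}) with the segments as tensor factors. The terms are $1-\cos2\theta_k$, and $\sum_k\theta_k^2=\infty$.

{\it Small balls and annuli do not detect this.} The two states agree exactly on any set that contains no whole segment. If $L<2^{-1-1/\beta}$, this covers all but finitely many of the balls $B_{\ell_x}(x)$, so $S<\infty$. The infidelity on the annulus $n\le\vert x\vert\le n^\kappa$ is at most $2\sum\theta_k^2$, summed over $\sqrt n\le k\le n^{\kappa/2}$. This tends to zero, so $\Delta=0$.

The radius $(\log\vert x\vert)^{1/\beta}$ is thus optimal up to the value of $L$, in every dimension. No other function of the marginals on smaller balls could do better, since far from the origin these marginals are identical.

\subsection{A single anyon}

Let $\omega$ be the vacuum of the toric code in the plane. Let $\nu$ carry one anyon at the origin, created by a half-infinite string \cite{Naaijkens}. Then $\nu$ is the gapped state of the Hamiltonian in which one term has its sign reversed.

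The string can be deformed to avoid any ball that stays away from the origin, so $S$ has finitely many nonzero terms. Each large annulus supports a loop operator with value $+1$ in $\omega$ and $-1$ in $\nu$, so $\Delta=2$. Embedding the plane in a lattice of spins in the state $\ket0$ shows that the condition on $\Delta$ is needed for every $D\ge2$.

\section{Discussion}
\label{sec:disc}

In the framework of contexts, systems and modalities used in \cite{VG}, a classical context is modelled by a sector. The results above let this sector be that of an interacting ground state, and they say exactly which changes of the context are classical ones. They do not depend on that interpretation. They also do not select an outcome, or show that a sector can be created in finite time, which is the subject of Bell's objection \cite{Bell} to \cite{Hepp}.

Three limitations should be noted. First, for finite-range interactions we obtain the radius $(\log\vert x\vert)^{1+\epsilon}$ for every $\epsilon>0$. Our counterexample uses interactions with tails, and we do not know whether a bounded radius suffices in the finite-range case.

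Second, the annuli in $\Delta$ are thick. The proof works with any annuli across which $\omega$ factorises approximately, but for $D\ge2$ we establish this only for thick ones.

Third, Eq.~(\ref{finB}) is designed for the borderline between sectors. When two ground states differ extensively, concentration inequalities \cite{KAAV} can give a faster decay of their overlap.

\section{Conclusion}

Von Neumann's criterion survives interactions with two changes. Single sites must be replaced by slowly growing balls, and in dimension two or more one must also check for a charge at infinity. Both changes are necessary, and together they are sufficient for every gapped state. The sector structure proposed in \cite{VG} as a model of the Heisenberg cut can therefore be determined for entangled matter, with explicit error terms at finite size.

\section{Annex}

\section*{A1 Locality of the dynamics}

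We use the following published facts \cite{NSY}. They apply to Eq.~(\ref{adm}) after writing $h_x$ as a telescoping sum over balls.

The limit $\tau_t(A)=\lim_\Gamma e^{itH_\Gamma}Ae^{-itH_\Gamma}$ exists in norm, where $H_\Gamma=\sum_{x\in\Gamma}h_x$ and the finite sets $\Gamma$ exhaust the lattice. Its generator is $i\delta$, where $\delta$ is the closure of $A\mapsto\sum_x[h_x,A]$ on local operators. For $A,A'$ as in Eq.~(\ref{clust}), the Lieb--Robinson bound reads
\begin{equation}
\Vert[\tau_t(A),A']\Vert\le C\vert X\vert\Vert A\Vert\Vert A'\Vert(e^{v\vert t\vert}-1)e^{-c_0r^\beta}.
\label{LR}
\end{equation}
Averaging over the unitaries outside the $r$-neighbourhood $X^r$ of $X$ gives
\begin{equation}
\Vert(1-E_{X^r})\tau_t(A)\Vert\le C\vert X\vert\Vert A\Vert e^{v\vert t\vert-c_0r^\beta}.
\label{LR2}
\end{equation}
Here $C,v,c_0$ depend only on $D,\beta,J,a$. The same bounds hold for any subfamily of the terms, and for time-dependent terms.

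\subsection*{Gapped states are clustering}

This is the argument of Hastings and Koma \cite{HK}. We may assume $\omega(A)=0$. Then
\[
\varphi(t)=\omega([\tau_t(A),A'])=\int e^{-itE}d\mu_1-\int e^{itE}d\mu_2 .
\]
The complex measures $\mu_1,\mu_2$ live on $E\ge\gamma$. Each has total mass $\omega(AA')$ and variation at most $\Vert A\Vert\Vert A'\Vert$. Integrate $\varphi(-t)-\varphi(t)$ against $e^{-t^2/u^2}/t$, using
\[
\int_0^\infty e^{-t^2/u^2}\,\frac{\sin Et}{t}\,dt=\frac\pi2\,\mathrm{erf}(uE/2)
\]
and $1-\mathrm{erf}(y)\le e^{-y^2}$. This gives
\[
\vert\omega(AA')\vert\le\Vert A\Vert\Vert A'\Vert e^{-\gamma^2u^2/4}+\int e^{-t^2/u^2}\frac{\vert\varphi(t)\vert}{2\pi\vert t\vert}\,dt .
\]
By Eq.~(\ref{LR}) the integral is at most $C\vert X\vert\Vert A\Vert\Vert A'\Vert\,u\,e^{v^2u^2/4-c_0r^\beta}$. The choice $u^2=2c_0r^\beta/v^2$ gives Eq.~(\ref{clust}). $\Box$

\subsection*{Propagation over long times}

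Put $\theta=\sqrt\beta$. {\it If $A\in\cA_{B_r(x)}$ and $\vert t\vert\le r^\theta$, then $\tau_t(A)$ is within $C\Vert A\Vert e^{-cr^\beta}$ of $\cA_{B_{2r}(x)}$.}

We may take $r$ large. Write $\tau_t=\alpha^n$ with $n=\lceil r^\theta\rceil$ and $\alpha=\tau_{t/n}$, and let $k_0=\lfloor r/2n\rfloor$. For $G\in\cA_{B_u(x)}$ with $u\le2r$, abbreviate $E_k=E_{B_{u+k}(x)}$ and expand
\[
\alpha(G)=E_{k_0}\alpha(G)+\sum_{k>k_0}(E_k-E_{k-1})\alpha(G).
\]
The first term has norm at most $\Vert G\Vert$. Call the $k$-th term $G_k$ of the sum a jump of length $k$. By Eq.~(\ref{LR2}), $\Vert G_k\Vert\le Cr^D\Vert G\Vert e^{-c_0k^\beta}$. Since $k_0$ grows as a power of $r$, for large $r$ we have
\[
\sum_{k>k_0}\Vert G_k\Vert\,e^{c_0k^\beta/2}\le\Vert G\Vert/n .
\]

Iterate this expansion $n$ times, starting from $A$. Record for each term the total length $\lambda$ of its jumps. Once $\lambda>r/2$, stop expanding that term; the remaining applications of $\alpha$ preserve its norm. All other terms are supported within radius $r+nk_0+r/2\le2r$.

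As $(\lambda+k)^\beta\le\lambda^\beta+k^\beta$, the sum of the norms weighted by $e^{c_0\lambda^\beta/2}$ grows by a factor at most $1+1/n$ per step. So it stays below $e\Vert A\Vert$. The stopped terms then have total norm at most $e\Vert A\Vert e^{-c_0(r/2)^\beta/2}$. $\Box$

\subsection*{Terms that annihilate the ground state}

{\it If $\omega$ is gapped, its dynamics is also generated by an admissible family $(k_x)$ with $k_x\Omega=0$, and with $k_x=0$ whenever $h_x=0$.}

The construction is Kitaev's \cite{Kitaev}; we check that it preserves the exponent $\beta$. There is a real function $g$ with $\int g=1$ and $\vert g(t)\vert\le Ce^{-\vert t\vert^\theta}$, whose Fourier transform vanishes outside $(-\gamma,\gamma)$ \cite{BMNS}. Set
\[
k_x=\int g(t)\,\tau_t(h_x)\,dt-\omega(h_x).
\]
The gap gives $\int g(t)e^{itH}dt=\ket\Omega\bra\Omega$, so $k_x\Omega=0$.

Times $\vert t\vert>r^\theta$ contribute at most $Ce^{-cr^{\theta^2}}=Ce^{-cr^\beta}$ to $k_x$. For shorter times, truncate $h_x$ to $B_r(x)$ and use the previous result. Thus $k_x$ is within $Ce^{-cr^\beta}$ of $\cA_{B_{2r}(x)}$, and the family is admissible.

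Let $A$ be local. By Eq.~(\ref{LR2}), $\tau_{-t}(A)$ has local approximations of radius $r$ with errors $O(e^{-cr^\beta})$. Since $\delta$ is closed, $\delta(\tau_{-t}(A))=\sum_x[h_x,\tau_{-t}(A)]$. Applying $\tau_t$, which commutes with $\delta$, gives $\sum_x[\tau_t(h_x),A]=\delta(A)$.

The splitting of times used above, with $r=\vert x\vert/4$, shows that $\sum_x\int\vert g(t)\vert\,\Vert[\tau_t(h_x),A]\Vert\,dt$ is finite. We may therefore integrate against $g$, and find $\sum_x[k_x,A]=\delta(A)$. $\Box$

\section*{A2 Proof of the lemmata and of the finite-size theorem}

\subsection*{Proof of the Gap lemma}

The idea is to use the bounded operator $1-e^{-itH}$ in place of the energy. We factor the evolution into layers of gates, as in \cite{HHKL}, but with gates that each nearly fix $\Omega$.

Write $\Vert A\Vert_\sigma^2=\sigma(A^\dagger A)$ and $T=2/\gamma$. For $E\ge\gamma$ the mean of $\vert1-e^{-itE}\vert^2$ over $0\le t\le T$ is $2-2\sin(ET)/(ET)\ge1$. Hence
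\begin{equation}
1-\bra\Omega\sigma\ket\Omega\le\sup_{0\le t\le T}\Vert1-e^{-itH}\Vert_\sigma^2 .
\label{avg}
\end{equation}
For a finite set $\Gamma$ let $K=\sum_{x\in\Gamma}k_x$. Since $K\Omega=0$, for any $A\in\cA$ we have
\[
e^{-itK}A\Omega=e^{-itK}Ae^{itK}\Omega\ \to\ \tau_{-t}(A)\Omega=e^{-itH}A\Omega
\]
as $\Gamma$ grows. So $e^{-itK}\to e^{-itH}$ strongly, and it is enough to bound $\Vert1-e^{-itK}\Vert_\sigma$ uniformly in $\Gamma$.

{\it Layers.} Let $K_i$ be the part of $K$ of colour $i$, and $K_{>i}=K_{i+1}+\dots+K_m$. Then
\[
e^{-itK}=W_m\cdots W_1,\qquad W_i=e^{itK_{>i}}e^{-it(K_i+K_{>i})}.
\]
Because the $W_i$ are unitary,
\begin{equation}
\Vert1-e^{-itK}\Vert_\sigma^2\le m\sum_i\Vert1-W_i\Vert_\sigma^2 .
\label{layers}
\end{equation}
The time-dependent generator of $W_i$ is the sum, over the $x\in\Gamma$ of colour $i$, of
\[
k_x(t)=e^{itK_{>i}}k_xe^{-itK_{>i}} .
\]
These operators annihilate $\Omega$. Truncate $k_x$ at radius $\rho_x/2$ and apply Eq.~(\ref{LR2}) to the subfamily in $K_{>i}$. For $t\le T$ this shows that $k'_x(t)=E_{B_{\rho_x}(x)}k_x(t)$ is within $Ce^{-c\rho_x^\beta}$ of $k_x(t)$.

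{\it Gates.} Let $w_j\in\cA_{\hat X_j}$ be the unitary generated by $\sum_{x\in X_j\cap\Gamma}k'_x(t)$. Put $\eta_j=CT\sum e^{-c\rho_x^\beta}$, where the sum runs over the $x\in X_j$ with $h_x\ne0$.

From now on $j$ runs over one colour $i$. The $w_j$ then act on disjoint sets, and only finitely many differ from 1. Let $W'=\prod_jw_j$. Duhamel's formula gives
\[
\Vert W_i-W'\Vert\le\sum_j\eta_j,\qquad\Vert(1-w_j)\Omega\Vert\le\eta_j .
\]
Since the $w_j$ commute, they can be diagonalised together, and
\[
\vert1-W'\vert^2\le2\,\vert1-W'\vert\le2\sum_j\vert1-w_j\vert .
\]
The operator $\vert1-w_j\vert$ lies between 0 and 2 whatever the size of the cell, and $\omega(\vert1-w_j\vert)\le\eta_j$. So Eq.~(\ref{rare}) gives
\[
\Vert1-W'\Vert_\sigma^2\le\sum_j\big(4\eta_j+16f_{\hat X_j}\big).
\]
As $\Vert W_i-W'\Vert^2\le2\Vert W_i-W'\Vert$, we obtain
\[
\Vert1-W_i\Vert_\sigma^2\le\sum_j\big(12\eta_j+32f_{\hat X_j}\big).
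\]
Inserting this in Eqs.~(\ref{layers}) and (\ref{avg}) proves the lemma. $\Box$

\subsection*{Proof of the Overlap lemma}

Discard the empty $Y_j$, and let $C_1,c_1$ be clustering constants valid for both states. Set $\eta=\sum_j\vert Y_j\vert e^{-c_1\rho_j^\beta/4}$. We may assume $\eta\le1$.

The overlap $\sum_u\sqrt{p_up'_u}$ of the outcome distributions of a measurement in two states is at least their fidelity, with equality for some measurement \cite{Watrous}. Choose such an optimal measurement on each $Y_j$.

We first reduce its number of outcomes to at most $M_j=\lceil e^{c_1\rho_j^\beta/2}\rceil$. Cut $[0,1]$ into $M_j$ equal intervals, and merge the outcomes whose ratios $y=p_u/(p_u+p'_u)$ fall in the same interval. The ratio of a merged outcome stays in that interval. Now $\sqrt{pp'}=(p+p')\sqrt{y(1-y)}$, and $\sqrt{y(1-y)}$ varies by at most $M_j^{-1/2}$ on each interval. So the new overlap is at most $F_{Y_j}+2M_j^{-1/2}$. The product of these overlaps is at most $\exp(-\sum_jf_{Y_j})+2\eta$.

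Perform all the merged measurements together. In either state, the joint distribution differs from the product of its marginals, in $\ell^1$ norm, by at most
\[
\sum_jM_jC_1\vert Y_j\vert e^{-c_1\rho_j^\beta}\le C\eta .
\]
To see this, detach one measurement at a time. For each of its outcomes, apply Eq.~(\ref{clust}) to the corresponding effect and to a signed sum of the joint effects of the remaining measurements, which has norm at most 1.

Finally $\Vert\sqrt p-\sqrt{p'}\Vert_2^2\le\Vert p-p'\Vert_1$. Passing from the product distributions to the joint ones therefore changes the overlap by at most $C\sqrt\eta$. The joint overlap is an upper bound on $F_Y$. $\Box$

\subsection*{Proof of the finite-size theorem}

Colour the cubes $Q$ by their coordinates modulo 4. The $Q^+$ of one colour are then at distance more than $\ell$ from each other. Part a) is the Gap lemma with these cells and $\rho_x=\ell$. For part b), one colour carries at least a fraction $4^{-D}$ of $S_\Lambda$. Apply the Overlap lemma to its sets $Q^+\cap\Lambda$. $\Box$

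\section*{A3 Proof of the gapped breakdown theorem}

\subsection*{Standard facts}

We use three facts from Sections 2.4 and 2.6 of \cite{BR}. A clustering state is a factor state. A factor state is either in the sector of a given pure state $\omega$ or disjoint from it. Any state $\nu$ in that sector obeys
\begin{equation}
\Vert\omega-\nu\Vert_{\{\vert x\vert>r\}}\to0\qquad(r\to\infty).
\label{asym}
\end{equation}

Conversely, Eq.~(\ref{asym}) places any state $\nu$ in the sector of $\omega$. Indeed, let $z$ be the central support of $\omega$ in the bidual of $\cA$. Since $\cA_{B_r}$ is a full matrix algebra and $z$ commutes with it, $z$ lies in the bidual of $\cA_{\{\vert x\vert>r\}}$. Thus $1-\nu(z)$ is bounded by the left side of Eq.~(\ref{asym}), and $\nu(z)=1$.

\subsection*{Tiles}

Put $s(r)=\ell(r)/20$ and $s_x=s(\vert x\vert)$. For large $r$, the derivative of $\ell$ is arbitrarily small and $\ell(2r)\le2\ell(r)$. We choose $L$ so large that each of the finitely many factors $e^{-cs(r)^\beta}$ met below is at most $(3+r)^{-D-2}$.

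For large $n$, cut the shell $[-2^{n+1},2^{n+1})^D\setminus[-2^n,2^n)^D$ into dyadic cubes, whose side is the power of two in $(s(2^n)/2,s(2^n)]$. Call these cubes tiles. Far from the origin they have two properties.

(i) For each $y$ in a tile $Q$, the side of $Q$ lies between $s_y/4$ and $s_y$, and the set $\hat Q=\bigcup_{x\in Q}B_{s_x}(x)$ is contained in $B_{\ell_y}(y)$. Averaging over $y\in Q$ gives
\begin{equation}
f_{\hat Q}\le80^D\sum_{y\in Q}\ell_y^{-D}f_y,\qquad\sum_{y\in Q}\ell_y^{-D}f_y\le\max_{y\in Q}f_y .
\label{tiles}
\end{equation}

(ii) The tiles can be given $m$ colours, with $m$ depending only on $D$, so that two tiles of one colour are at distance more than $10\ell_y$ for every $y$ in either. A greedy colouring does this, since each tile has boundedly many others within that distance.

We write $S_r$ for the part of the series $S$ with $\vert x\vert\ge r$.

\subsection*{Proof of part b)}

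If $\nu$ is not disjoint from $\omega$, it obeys Eq.~(\ref{asym}), and so $\Delta=0$. Suppose that in addition $S=\infty$.

In each tile choose a point $y$ where $f_y$ is largest. By Eq.~(\ref{tiles}), these values have a divergent sum within some colour. Apply the Overlap lemma to more and more of the corresponding balls $B_{\ell_y}(y)$, all outside $B_r$, with $\rho=\ell_y$. The exponential term tends to zero, and the error term is at most
\[
C\Big(\sum_{\vert y\vert>r}(2\ell_y+1)^De^{-c\ell_y^\beta}\Big)^{1/2}.
\]
Hence $F_{\{\vert x\vert>r\}}\to0$ as $r\to\infty$. By Eq.~(\ref{FvG}), this contradicts Eq.~(\ref{asym}). $\Box$

\subsection*{Factorisation and recovery}

Let a clustering state $\omega$ give weight at least $1-\xi$ to a projector $\Pi$ of rank $d$ on a finite set $X$. If $Z$ is at distance at least $w$ from $X$, then
\begin{equation}
\Vert\omega-\omega_X\otimes\omega_Z\Vert_{X\cup Z}\le4\sqrt\xi+Cd^2\vert X\vert e^{-cw^\beta}.
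\label{dec}
\end{equation}
Indeed, replacing a contraction $A$ by $\Pi A\Pi$ changes its expectation in either state by at most $2\sqrt\xi$. The operator $\Pi A\Pi$ is a sum of $d^2$ terms $\ket u\bra{u'}\otimes A_{uu'}$, to which Eq.~(\ref{clust}) applies.

Now let $\omega$ be gapped. For $r<R$ take $X=B_r$, $Y=B_R\setminus B_r$ and $Z=\mathbb{Z}^D\setminus B_R$, so that $\cH_\omega=\cH_X\otimes\cH_Y\otimes\cH_Z$. Let $\varepsilon(r,R)$ denote the left side of Eq.~(\ref{dec}). {\it There are channels $\cR$ from $Y$ to $XY$, and $\cR'$ from $Y$ to $YZ$, such that}
\begin{equation}
\Vert\cR(\omega_{YZ})-\omega\Vert,\ \ \Vert\cR'(\omega_{XY})-\omega\Vert\ \le4\sqrt{\varepsilon(r,R)} .
\label{rec}
\end{equation}

By Uhlmann's theorem there is an isometry $V$ from $Y$ to two auxiliary systems $Y_1Y_2$, such that $V\Omega$ is within $\sqrt\varepsilon$ of a product vector $\phi_{XY_1}\otimes\chi_{Y_2Z}$. The two corresponding states are within $2\sqrt\varepsilon$ in trace norm.

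The channel $\cR$ applies $V$, discards $Y_1$, prepares $\phi$ on $XY_1$, and applies a channel that undoes $V$. Before this last step the state is within $2\sqrt\varepsilon$ of $\phi\otimes\chi$, and so within $4\sqrt\varepsilon$ of $V\Omega$. Exchanging $X$ and $Z$ gives $\cR'$.

\subsection*{Gluing}

We now use these channels to join $\omega$ and $\nu$, in the spirit of the merging of states in \cite{SKK}. For a pair $r<R$ define the collar
\[
\mathcal C=\{r-3s(r)\le\vert x\vert\le R+3s(R)\},
\]
and the error $\zeta(r,R)=\Vert\omega-\nu\Vert_{\mathcal C}+4\sqrt{\varepsilon(r,R)}$.

\hd{Gluing lemma} {\it Let $\omega$ be gapped and $\nu$ arbitrary. If $S<\infty$, and $\zeta(r,R)\to0$ along a sequence of pairs with $r\to\infty$, then $\nu$ lies in the sector of $\omega$.}
\vskip 2mm

Take two pairs $(r,R)$ and $(r',R')$ of the sequence, with $r$ large and $r'$ much larger than $R$. Restrict $\nu$ to the finite set $r<\vert x\vert\le R'$. Apply the channel $\cR$ of the first pair to $B_R\setminus B_r$, and the channel $\cR'$ of the second pair to $B_{R'}\setminus B_{r'}$. The result is a density matrix $\sigma$ on $\cH_\omega$. By Eq.~(\ref{rec}) and the contractivity of channels,
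\begin{itemize}
\item $\sigma=\nu$ on the middle region $M=B_{r'}\setminus B_R$;
\item $\Vert\sigma-\omega\Vert\le\zeta(r,R)$ on $B_{R+3s(R)}$;
\item $\Vert\sigma-\omega\Vert\le\zeta(r',R')$ on $\{\vert x\vert\ge r'-3s(r')\}$.
\end{itemize}

Apply the Gap lemma to $\sigma$, with $m+2$ colours and the following cells. The inner cell is $B_{R+2s(R)}$, where we take $\rho_x=s(R)$. Everywhere else we take $\rho_x=s_x$. The outer cell is $\{\vert x\vert>r'-2s(r')\}$. These two cells have their own colours. The remaining cells are the intersections of the tiles with the region in between.

Since $s$ increases slowly, the enlarged inner and outer cells lie in the second and third regions listed above. Every other enlarged cell lies both in $M$ and in the corresponding $\hat Q$. The tail terms of the Gap lemma sum to at most $C/R$, by the choice of $L$. With Eqs.~(\ref{FvG}) and (\ref{tiles}) we get
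\[
1-\bra\Omega\sigma\ket\Omega\le C\big[\zeta(r,R)+\zeta(r',R')+S_{R/2}+R^{-1}\big].
\]
Now $\Vert\nu-\omega\Vert_M^2\le\Vert\sigma-\omega\Vert^2\le4(1-\bra\Omega\sigma\ket\Omega)$. Sending the second pair to infinity gives
\[
\Vert\nu-\omega\Vert^2_{\{\vert x\vert>R\}}\le C\big[\zeta(r,R)+S_{R/2}+R^{-1}\big].
\]
The right side tends to zero along the sequence, and the left side is monotone in $R$. This proves Eq.~(\ref{asym}). $\Box$

\subsection*{Proof of part a)}

Choose a sequence of integers $n$ along which the norm defining $\Delta$ tends to zero. Take $r=2n$ and $R=n^\kappa/2$. For large $n$ the collar lies in the annulus $n\le\vert x\vert\le n^\kappa$.

Use Eq.~(\ref{dec}) with $\Pi=1$. Then $\log d=O(n^D)$, while $(R-r)^\beta$ is of order $n^{2D}$. So $\varepsilon(r,R)\to0$, and the Gluing lemma applies. $\Box$

\section*{A4 Proof of the single series corollary}

Only sufficiency needs a proof, so assume $S<\infty$.

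\subsection*{Chains}

For a gapped state of a bounded finite-range interaction on $\mathbb{Z}$, the entropy of $\omega_{B_r}$ is bounded in $r$. This is Hastings' area law \cite{Hastings}, in the infinite-volume form of \cite{Matsui,Ukai}. (The stronger result that such states are short-range entangled is proved in \cite{DFC}; we do not need it.)

Let $r$ run over a sequence on which the entropy is at most $\Sigma$, and put $R=r+s(r)$. Fix $\xi>0$, and let $\Pi$ project on the eigenvalues of $\omega_{B_r}$ that are at least $e^{-\Sigma/\xi}$. Its rank is at most $e^{\Sigma/\xi}$, and by Markov's inequality its weight is at least $1-\xi$. Equation~(\ref{dec}) gives $\limsup\varepsilon(r,R)\le4\sqrt\xi$. Since $\xi$ is arbitrary, $\varepsilon(r,R)\to0$.

The collar consists of two intervals, whose lengths lie between $6s(r)$ and $8s(r)$. Each interval is contained in $B_{\ell_y}(y)$ for all of its points $y$. Its infidelity is thus at most $CS_{r/2}$, which tends to zero.

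The two intervals are at distance more than $r$. By Eq.~(\ref{dec}) with $\Pi=1$ and $\log d=O(s(r))$, both $\omega$ and $\nu$ factorise asymptotically between them. Hence $\Vert\omega-\nu\Vert_{\mathcal C}\to0$, and the Gluing lemma applies. $\Box$

\subsection*{Invertible states}

Let $\varphi=(\omega\otimes\bar\omega)\circ\alpha$ be the pure product state, and put $\nu'=(\nu\otimes\bar\omega)\circ\alpha$. Tensoring both states with $\bar\omega$ does not change any infidelity.

For a tile $Q$, let $P_Q$ project on the product vector of $\varphi$ on $Q$. By Eq.~(\ref{LR2}), $\alpha(1-P_Q)$ is within $\eta_Q$ of $G=E_{\hat Q}\alpha(1-P_Q)$, where $\sum_Q\eta_Q<\infty$ for $L$ large, depending also on $\alpha$. We have $0\le G\le1$ and $(\omega\otimes\bar\omega)(G)\le\eta_Q$. Equation~(\ref{rare}) then gives
\[
\nu'(1-P_Q)\le3\eta_Q+8f_{\hat Q},
\]
which is summable by Eq.~(\ref{tiles}).

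The $P_Q$ commute. Any finite product of distant ones therefore has expectation close to 1 in $\nu'$, uniformly in the number of factors. So $\nu'$ and $\varphi$ obey Eq.~(\ref{asym}), and $\nu'$ lies in the sector of $\varphi$.

Composing with $\alpha^{-1}$ puts $\nu\otimes\bar\omega$ in the sector of $\omega\otimes\bar\omega$. These two states then obey Eq.~(\ref{asym}), and by restriction so do $\nu$ and $\omega$. $\Box$

\end{document}
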